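\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Obs}{Obs}

\title{A short proof of quantitative unique continuation for operators with partially analytic coefficients. Application to waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

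\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of the theorem of Laurent and L\'eautaud which quantifies, globally and with the optimal logarithmic modulus, unique continuation for operators with partially analytic coefficients. As in their work, the starting point is Tataru's Carleman estimate. We show that the points near which approximate solutions have a spectral gap in the analytic variables form an open set, and that this set crosses every strongly pseudoconvex hypersurface. One explicit polynomial in the Carleman weight replaces the complex analysis of the earlier proofs, and a first contact argument replaces the iteration of local estimates.

We then recover their stability estimate, in optimal time, for the wave equation on a compact manifold with boundary. At the boundary we only need the classical elliptic Carleman estimates.

\tableofcontents

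\section{Introduction and main results}

Let $P$ be a differential operator on an open set $\Omega$, and let $\omega,U\subset\Omega$. Unique continuation from $\omega$ to $U$ means that solutions of $Pu=0$ which vanish on $\omega$ vanish on $U$. This article deals with its quantitative form
\begin{equation}\label{e:general}
\nor{u}{U}\le Ce^{\kappa\mu}\big(\nor{u}{\omega}+\nor{Pu}{\Omega}\big)+r(\mu)\nor{u}{\Omega},\qquad \mu\ge\mu_0,
\end{equation}
for suitable norms. An exponentially small $r(\mu)$ corresponds to H\"older stability, and a negative power of $\mu$ to logarithmic stability.

Uniqueness holds across noncharacteristic hypersurfaces when the coefficients are analytic (Holmgren, John~\cite{John}), and across strongly pseudoconvex ones for principally normal operators with smooth coefficients (H\"ormander~\cite[Chapter~XXVIII]{H4}). Tataru~\cite{T95,T99}, Robbiano--Zuily~\cite{RZ} and H\"ormander~\cite{H97} unified the two results by assuming analyticity in some of the variables only. For waves, this gives uniqueness in optimal time.

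For the wave equation with analytic coefficients, Lebeau~\cite{Leb} proved \eqref{e:general} with $r(\mu)=1/\mu$ and showed that this rate is sharp in general. With smooth coefficients and in large time, Robbiano~\cite{R95} obtained $\mu^{-1/2}$, and Phung~\cite{Ph} obtained $\mu^{-\alpha}$ for all $\alpha<1$. Tataru~\cite{Tnotes} proposed to propagate only the low frequencies in the analytic variables, using Gevrey cutoffs. Bosi, Kurylev and Lassas~\cite{BKL} carried this out for waves, with any $\alpha<1$ and explicit constants. The optimal rate, for the general class of operators and for waves in optimal time, is due to Laurent and L\'eautaud~\cite{LL}.

The proof in~\cite{LL} rests on a calculus of Gaussian regularized cutoffs, a Phragm\'en--Lindel\"of argument with an explicit harmonic majorant, a dependence relation between families of open sets, and a new Carleman estimate at the boundary. The lecture notes~\cite{LLnotes} state the result without proof, and the recent work~\cite{FO} follows the same propagation technique. Our purpose is to prove the main general theorem of~\cite{LL} and its application to waves without these four tools. The statements are theirs; only the proof is new. Numbered references to~\cite{LL} are to its arXiv version of June 2015.

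\subsection{The wave equation}

Let $(\M,g)$ be a smooth compact Riemannian manifold, possibly with boundary. For $E\subset\M$, put $\mathcal L(\M,E)=\sup_{x\in\M}\dist(x,E)$. We consider
\begin{equation}\label{e:wave}
\partial_t^2u-\Delta_gu=0,\qquad u|_{\partial\M}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_0(\M)\times L^2(\M).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LL}}]\label{t:wave}
Let $E$ be a nonempty open subset either of $\M$ or of $\partial\M$, and let $T>2\mathcal L(\M,E)$. Set $\Obs(u)=\nor{u}{L^2((0,T);H^1(E))}$ in the first case and $\Obs(u)=\nor{\partial_\nu u}{L^2((0,T)\times E)}$ in the second. There are $C,\kappa,\mu_0>0$ such that all solutions of \eqref{e:wave} satisfy
\[
\nor{(u_0,u_1)}{L^2\times H^{-1}}\le Ce^{\kappa\mu}\Obs(u)+\frac1\mu\nor{(u_0,u_1)}{H^1\times L^2},\qquad\mu\ge\mu_0 .
\]
\end{theorem}

By the duality argument of~\cite{R95}, this bounds the cost of approximate controls with precision $\eps$ by $e^{C/\eps}$. The further applications in~\cite{LL} (the Schr\"odinger equation, and boundary value problems with lower order terms) are not discussed here.

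\subsection{Operators with partially analytic coefficients}

Write $x=(x_a,x_b)\in\R^{n_a}\times\R^{n_b}=\R^n$, with dual variables $(\xi_a,\xi_b)$. Let $P$ be a differential operator of order $m\ge1$ on an open set $\Omega\subset\R^n$, with smooth coefficients and principal symbol $p$. A function is analytic in $x_a$ if it extends locally to a bounded function holomorphic in $x_a$. The next two definitions are those of~\cite{T99,LL}.

\begin{definition}\label{d:normal}
The operator $P$ is \emph{analytically principally normal in $\{\xi_a=0\}$} if its coefficients are analytic in $x_a$ and the symbols $p^z(x_b,\xi_b)=p(z,x_b,0,\xi_b)$ satisfy
\[
|\{p^z,p^{\tilde z}\}|+|\{\overline{p^z},p^{\tilde z}\}|\le C|p^z||\xi_b|^{m-1},\qquad|\partial_zp^z|\le C|p^z|,
\]
locally in $\Omega$, for $z,\tilde z$ in a complex neighborhood of $x_a$ and for all $\xi_b\neq0$.
\end{definition}

Taking $z=\tilde z$ real, we get, locally in $x$,
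\begin{equation}\label{e:normal}
|\{\overline p,p\}|\le C|p||\xi_b|^{m-1}\quad\text{on }\{\xi_a=0\}.
\end{equation}
Fix $x^0\in\Omega$. For a real $C^2$ function $f$ and $\tau\ge0$, let $p_f(x,\xi)=p(x,\xi+i\tau\nabla f(x))$ and
\begin{gather*}
c_f(\xi,\tau)=\frac1{i\tau}\{\overline{p_f},p_f\}(x^0,\xi)\quad(\tau>0),\qquad c_f(\xi,0)=2\operatorname{Re}\{\overline p,\{p,f\}\}(x^0,\xi),\\
\Sigma_f=\{(\xi,\tau):\ \xi_a=0,\ \tau\ge0,\ |\xi|^2+\tau^2=1,\ p_f(x^0,\xi)=0\}.
\end{gather*}

\begin{definition}\label{d:convex}
The function $f$ is \emph{strongly pseudoconvex} at $x^0$ (in $\{\xi_a=0\}$) if $c_f>0$ on $\Sigma_f$. An oriented $C^2$ hypersurface $\{\phi=0\}$ through $x^0$, with $\nabla\phi(x^0)\ne0$, is \emph{strongly pseudoconvex} at $x^0$ if $c_\phi>0$ at those points of $\Sigma_\phi$ where $\{p_\phi,\phi\}(x^0,\xi)=0$.
\end{definition}

\noindent\textbf{Geometric setting.}
Let $(x',x_n)\in\R^{n-1}\times\R$ be linear coordinates, unrelated to $(x_a,x_b)$. Let $D\subset\R^{n-1}$ be open and bounded, and let $G$ be continuous on $\overline D\times[0,1]$. Assume that $G(x',\eps)=0$ if $\eps=0$ or $x'\in\partial D$, and that $G(x',\cdot)$ is strictly increasing for $x'\in D$. Put
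\[
S_\eps=\{(x',G(x',\eps)):x'\in\overline D\},\qquad K=\bigcup_{0\le\eps\le1}S_\eps,\qquad\phi_\eps(x)=G(x',\eps)-x_n .
\]
This includes the setting of~\cite{LL}, where $D$ and $G$ are more regular.

\begin{theorem}[{\cite[Theorem 1.10]{LL}}]\label{t:main}
Let $P$ be analytically principally normal in $\{\xi_a=0\}$ on an open set $\Omega\supset K$. Assume that for $0<\eps\le1$ the hypersurface $S_\eps$, oriented by $\phi_\eps$, is strongly pseudoconvex at each of its points above $D$. Let $\tilde\omega\subset\Omega$ be an open neighborhood of $S_0$. Then there are a neighborhood $U$ of $K$ and $C,\kappa,\mu_0>0$ such that, for $u\in C_0^\infty(\R^n)$ and $\mu\ge\mu_0$,
\begin{equation}\label{e:main}
\nor{u}{L^2(U)}\le Ce^{\kappa\mu}\Big(\sum_{|\beta|\le m-1}\nor{D_b^\beta u}{L^2(\tilde\omega)}+\nor{Pu}{L^2(\Omega)}\Big)+\frac C{\mu^{m-1}}\nor{u}{H^{m-1}(\Omega)} .
\end{equation}
If $n_a=n$, there is $\varphi\in C_0^\infty(\tilde\omega)$ such that, for every $s\in\R$, the sum can be replaced by $\nor{\varphi u}{H^{-s}(\R^n)}$, with constants depending on $s$. If $n_a=0$, then for some $c>0$,
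\[
\nor{u}{H^{m-1}(U)}\le Ce^{\kappa\mu}\big(\nor{u}{H^{m-1}(\tilde\omega)}+\nor{Pu}{L^2(\Omega)}\big)+Ce^{-c\mu}\nor{u}{H^{m-1}(\Omega)} .
\]
\end{theorem}

\subsection{Idea of the proof}

It is enough to consider functions $u$ bounded in $H^{m-1}$ for which $Pu$ and the observation are $O(e^{-\mu})$. We call $x^0$ a \emph{gap point} if, near $x^0$, every such $u$ is exponentially close to a function with no spectrum in $\{|\xi_a|\le c\mu\}$. On a compact set of gap points, $u$ is $O(\mu^{1-m})$ in $L^2$. We prove that the set of gap points, like the complement of the support of an exact solution, extends across strongly pseudoconvex hypersurfaces. The constant $c$ may depend on the point, so there are no estimates to iterate and the classical sweeping argument of~\cite{John} applies as it stands.

The local step has two ingredients.
\begin{itemize}
\item We use the compactly supported cutoffs $\chi_N$ of Ehrenpreis and H\"ormander~\cite[Sections 1.4 and 8.4]{H1}, whose first $N$ derivatives obey analytic bounds, with $N\approx\theta\mu$ and $\theta$ small. Supports are then exact, and a single integration by parts (Lemma~\ref{l:low}) handles all commutators.
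\item The Carleman estimate shows that the low frequencies of $e^{j\psi}\chi_Nu$ are very small for $N\le j\le3N$. A linear combination of these weights, with coefficients of total size at most $8^N$, is exponentially close to $1$ near $x^0$. Hence $x^0$ is a gap point.
\end{itemize}
The combination is a primitive of Landau's kernel~\cite{Lan} from the Weierstrass approximation theorem. We have not met this use of it before. The idea of propagating low frequency information comes from~\cite{Tnotes,LL,BKL}, and \cite[Remark~3.3]{LL} already suggests a formulation in terms of a partially analytic microsupport. The gap points are an elementary version of the complement of such a set.

For waves, the optimal speed of propagation is only needed in the interior. Entering from the boundary or reaching it costs an arbitrarily short time, so Robbiano's reduction to an elliptic equation in complex time~\cite{R91,R95} is sufficient there. We perform it with a band limited kernel, which produces the gap directly.

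We take two results without proof, both older than~\cite{LL}: Tataru's Carleman estimate (Theorem~\ref{t:carleman}), which~\cite{LL} also takes as given, and, for the boundary only, the elliptic estimates of Lebeau and Robbiano (Theorem~\ref{t:LR}).

\section{Preliminaries}

\subsection{Notation}

We write $\nor{\cdot}{k}$ for the norm of $H^k(\R^n)$, and $\nor{w}{k,\tau}=\|(\tau^2+|D|^2)^{k/2}w\|_0$. We denote by $\Pi_\lambda$ the Fourier projection onto $\{|\xi_a|\le\lambda\}$; it is the identity when $n_a=0$. The constants $C,c>0$ may change from line to line and never depend on $u,\mu,N,\tau$.

\subsection{The Carleman estimate}

The following is \cite[Theorem 2]{T99}, in the local form in which it is quoted in \cite[Theorem 2.2]{LL}. See also~\cite{T95,RZ,H97}.

\begin{theorem}[Tataru]\label{t:carleman}
Let $P$ be analytically principally normal in $\{\xi_a=0\}$, and let $\psi$ be a real quadratic polynomial, strongly pseudoconvex at $x^0$. There are $\eps,\mathsf d,R,C,\tau_0>0$ such that, with $Q_\tau=e^{-\frac\eps{2\tau}|D_a|^2}e^{\tau\psi}$,
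\begin{equation}\label{e:carleman}
\tau\nor{Q_\tau w}{m-1,\tau}^2\le C\Big(\nor{Q_\tau Pw}{0}^2+\|e^{\tau(\psi-\mathsf d)}Pw\|_0^2+\|e^{\tau(\psi-\mathsf d)}w\|_{m-1,\tau}^2\Big)
\end{equation}
for all $w\in C_0^\infty(B(x^0,R))$ and $\tau\ge\tau_0$.
\end{theorem}

Replacing $\tau$ by $\sigma\tau$, we see that for any $\sigma>0$ the estimate also holds with $(\psi,\eps,\mathsf d)$ replaced by $(\sigma\psi,\eps/\sigma,\sigma\mathsf d)$, and other constants $C,\tau_0$.

\subsection{Cutoff functions}

For an integer $N\ge1$, set
\[
[b]_N=\max_{|\alpha|\le N}N^{-|\alpha|}\nor{\partial_{x_a}^\alpha b}{L^\infty}.
\]
The Leibniz formula gives $[b_1b_2]_N\le2^N[b_1]_N[b_2]_N$, where the suprema on the right may be restricted to $\supp(b_1b_2)$. Since $\alpha!\le N^{|\alpha|}$ for $|\alpha|\le N$, Cauchy's inequalities show that, on a fixed compact set,
\begin{equation}\label{e:analytic}
[b]_N\le C^N\quad\text{if $b$ is a coefficient of $P$, or if $b=e^{\tau\psi}$ with $0\le\tau\le3N$.}
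\end{equation}
Here $\psi$ is any fixed polynomial. We recall the construction of the cutoffs from~\cite{H1}.

\begin{lemma}\label{l:cutoff}
Let $O_1,\dots,O_k$ be open sets covering a compact set $L$. There are functions $\chi_N^i\in C_0^\infty(O_i)$, $N\ge1$, supported in a fixed compact subset of $O_i$, such that $\sum_i\chi_N^i=1$ on a fixed neighborhood of $L$ and, for every multi-index $\beta$,
\[
\|\partial^\beta\chi_N^i\|_{L^\infty}\le C_\beta,\qquad[\partial^\beta\chi^i_N]_N\le C_\beta^N .
\]
\end{lemma}

\begin{proof}
Take $\chi^i\in C_0^\infty(O_i)$ with sum $1$ near $L$, and a smooth $\rho\ge0$ of integral $1$ supported in a small ball centered at $0$. Let $\chi_N^i$ be the convolution of $\chi^i$ with $N$ copies of $N^n\rho(N\cdot)$. The supports move by at most the radius of the ball. To estimate $\partial^{\alpha+\beta}\chi_N^i$ for $|\alpha|\le N$, put $\partial^\beta$ on $\chi^i$ and the other derivatives on distinct copies. This gives the bound $\|\partial^\beta\chi^i\|_{L^\infty}(N\nor{\nabla\rho}{L^1})^{|\alpha|}$.
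\end{proof}

When $k=1$, we call $(\chi_N)$ a \emph{cutoff sequence for $(L,O_1)$}.

\subsection{Gap points}\label{s:gap}

A \emph{bounded family} $\F$ is a set of pairs $(u,\mu)\in C^\infty(\Omega)\times[1,\infty)$ on which $\nor{u}{H^{m-1}(\Omega)}$ is bounded. Throughout, ``for large $\mu$'' means for all $(u,\mu)\in\F$ with $\mu$ above a threshold independent of $u$.

\begin{definition}\label{d:gap}
A point of $\Omega$ is a \emph{gap point} of $\F$ if there are an open neighborhood $V\subset\Omega$ of it and $C,c>0$ such that, for large $\mu$, one can find $h\in H^{m-1}(\R^n)$ with
\[
\Pi_{c\mu}h=0,\qquad\nor{h}{m-1}\le C\mu^C,\qquad\nor{u-h}{H^{m-1}(V)}\le Ce^{-c\mu}.
\]
We denote by $\G$ the set of gap points. It is open.
\end{definition}

\begin{lemma}\label{l:low}
Let $L\subset\G$ be compact and $A\ge1$. Fix $\theta>0$ small enough and let $N=\lceil\theta\mu\rceil$. Then, for large $\mu$,
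\[
\nor{\Pi_{AN}(b\,\partial^\gamma u)}{0}\le e^{-AN}
\]
for all $|\gamma|\le m-1$ and all smooth $b$ supported in $L$ with $[b]_N\le A^N$.
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $\theta$. Cover $L$ by finitely many sets $V$ as in Definition~\ref{d:gap}, and split $b$ by Lemma~\ref{l:cutoff}. Each piece, still called $b$, is supported in one such $V$ and satisfies $[b]_N\le C^N$. First,
\[
\nor{b\,\partial^\gamma(u-h)}{0}\le C^Ne^{-c\mu}.
\]
If $n_a=0$, then $h=0$. Otherwise, let $f=\Pi_{AN}f$ with $\nor f0=1$. Then $\|\partial_{x_a}^\alpha f\|_0\le(AN)^{|\alpha|}$, so the Leibniz formula gives $\||D_a|^N(\overline bf)\|_0\le(CN)^N$. Since the spectrum of $h$ lies in $\{|\xi_a|\ge c\mu\}$,
\[
|(b\,\partial^\gamma h,f)_{L^2}|=|(\partial^\gamma h,\overline bf)_{L^2}|\le\nor{h}{m-1}(c\mu)^{-N}(CN)^N .
\]
Sum over the pieces and use $N\le2\theta\mu$. For the original $b$ we obtain
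\[
\nor{\Pi_{AN}(b\,\partial^\gamma u)}{0}\le\big(Ce^{-c/\theta}\big)^N+\mu^C(C\theta)^N .
\]
For $\theta$ small, both $Ce^{-c/\theta}$ and $C\theta$ are at most $e^{-A-1}$. The result follows for large $\mu$.
\end{proof}

\begin{corollary}\label{c:small}
Let $U$ be open with $\overline U$ compact in $\G$. For large $\mu$ we have $\nor{u}{L^2(U)}\le C\mu^{1-m}$. If $n_a=0$, we have $\nor{u}{H^{m-1}(U)}\le Ce^{-c\mu}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:low} with $b=\chi_N$, a cutoff sequence for $(\overline U,\G)$, and with $A$ large. This proves the second claim. Since $\chi_Nu$ is bounded in $H^{m-1}$, we also get
\[
\nor{\chi_Nu}{0}\le\nor{\Pi_{AN}(\chi_Nu)}{0}+(AN)^{1-m}\nor{\chi_Nu}{m-1}\le C\mu^{1-m}.\qedhere
\]
\end{proof}

\section{The local result}

\begin{theorem}\label{t:local}
Let $P$ be analytically principally normal in $\{\xi_a=0\}$ on $\Omega$, and let $\F$ be a bounded family such that $\nor{Pu}{L^2(\Omega)}\le e^{-\mu}$ for all $(u,\mu)\in\F$. Let $\{\phi=0\}$ be strongly pseudoconvex at $x^0$. If $\G$ contains all points of $\{\phi>0\}$ close to $x^0$, then $x^0\in\G$.
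\end{theorem}

The proof occupies the next three subsections. We take $x^0=0$.

\subsection{Step 1: The weight and the cutoffs}

We begin with the usual convexification; compare \cite[Section 28.3]{H4}, \cite[Lemma 4.1]{RZ} and \cite[Lemma 3.4]{LL}.

\begin{lemma}\label{l:convex}
There is a real quadratic polynomial $\psi$, strongly pseudoconvex at $0$, such that $\psi(0)=0$ and $\psi(x)<0$ for all small $x\ne0$ with $\phi(x)\le0$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $\psi$ be the second order Taylor polynomial at $0$ of $\phi+\lambda\phi^2-|x|^2/\lambda$. Near $0$ we have $\psi\le\phi+\lambda\phi^2-|x|^2/(2\lambda)$, which gives the sign condition. Also $\nabla\psi(0)=\nabla\phi(0)$, so that $\Sigma_\psi=\Sigma_\phi=:\Sigma$, a compact set. Put $v=\partial_\xi p(0,\xi+i\tau\nabla\phi(0))$ and $\ell=|v\cdot\nabla\phi(0)|=|\{p_\phi,\phi\}(0,\xi)|$. Once $\nabla f(0)$ is fixed, $c_f$ depends on $f''(0)$ only through the term $2f''(0)(\overline v,v)$. Hence
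\begin{equation}\label{e:cpsi}
c_\psi=c_\phi+4\lambda\ell^2-4|v|^2/\lambda .
\end{equation}
On $\Sigma$, for $\tau>0$, Taylor expansion in $\tau$ gives
\[
c_\phi(\xi,\tau)=\frac1{i\tau}\{\overline p,p\}(0,\xi)+c_\phi(\xi,0)+O(\tau),\qquad|p(0,\xi)|\le\tau\ell+C\tau^2 .
\]
By \eqref{e:normal}, $|c_\phi(\xi,\tau)-c_\phi(\xi,0)|\le C(\ell+\tau)$ on $\Sigma$. So the restriction of $c_\phi$ to $\Sigma$ is bounded, and it is continuous at the points where $\ell=0$. It is positive at these points by assumption. By compactness, $c_\phi\ge c$ on a neighborhood of $\{\ell=0\}$ in $\Sigma$, and $\ell\ge c$ on the rest of $\Sigma$. Thus \eqref{e:cpsi} is positive on $\Sigma$ for $\lambda$ large.
\end{proof}

Let $B\subset\Omega$ be a closed ball centered at $0$, and $Z=B\cap\{\phi\le0\}$. We take $B$ so small that \eqref{e:carleman} holds for $w$ supported in $B$, that $B\setminus Z\subset\G$, and that $\psi<0$ on $Z\setminus\{0\}$. After multiplying $\psi$ by a large constant, we may assume that
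\[
\eps\le1,\qquad\mathsf d\ge5,\qquad\psi<-4\ \text{ on }Z\cap\partial B .
\]
Then $Z_0=Z\cap\{\psi\ge-4\}$ contains $0$ and is a compact subset of the open set $O=\Int B\cap\{\psi<1/4\}$. Let $\chi_N$ be a cutoff sequence for $(Z_0,O)$. The supports of the $\nabla\chi_N$ lie in a fixed compact set $L\subset B\setminus Z_0$. The compact set $L_0=L\cap\{\psi\ge-4\}$ does not meet $Z$, so it lies in $\G$. Let $\tilde\chi_N$ be a cutoff sequence for $(L_0,\G)$.

\subsection{Step 2: Applying the Carleman estimate}

Let $N=\lceil\theta\mu\rceil$, with $\theta>0$ to be chosen, and $w=\chi_Nu$. We claim that, for large $\mu$,
\begin{equation}\label{e:step2}
\|\Pi_N(e^{\tau\psi}w)\|_{m-1}\le Ce^{-7N/2},\qquad N\le\tau\le3N .
\end{equation}
Write $Pw=f_1+f_2+f_3$, where
\[
f_1=\chi_NPu,\qquad f_2=(1-\tilde\chi_N)[P,\chi_N]u,\qquad f_3=\tilde\chi_N[P,\chi_N]u .
\]
These functions are bounded in $L^2$, and $w$ is bounded in $H^{m-1}$. All four are supported in $\{\psi\le1/4\}$. Since $\mathsf d\ge5$, the last two norms in \eqref{e:carleman} are at most $C\tau^{m-1}e^{-19\tau/4}\le Ce^{-4N}$.

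We take $\theta\le1/6$, so that $\mu\ge5N$ for large $\mu$. Then $\nor{Q_\tau f_1}{0}\le Ce^{\tau/4-\mu}\le Ce^{-4N}$. Next, $f_2$ is supported in $\{\psi\le-4\}$, so $\nor{Q_\tau f_2}{0}\le Ce^{-4N}$.

Finally, $e^{\tau\psi}f_3=\sum_{|\gamma|\le m-1}b_\gamma\partial^\gamma u$. Each $b_\gamma$ is a sum of products of $e^{\tau\psi}$, $\tilde\chi_N$, a derivative of $\chi_N$ and a coefficient of $P$. It is supported in a fixed compact subset of $\G$. By \eqref{e:analytic} and Lemma~\ref{l:cutoff}, we have $[b_\gamma]_N\le A^N$ for some $A$ independent of $\theta$. Increase $A$ so that $A\ge4$ and $\eps A^2\ge30$, and then fix $\theta$ according to Lemma~\ref{l:low}. On $\{|\xi_a|\ge AN\}$ we have $e^{-\eps|\xi_a|^2/2\tau}\le e^{-5N}$. Therefore
\[
\nor{Q_\tau f_3}{0}\le\|\Pi_{AN}(e^{\tau\psi}f_3)\|_0+e^{-5N}\|e^{\tau\psi}f_3\|_0\le Ce^{-4N}.
\]
Estimate \eqref{e:carleman} now gives $\nor{Q_\tau w}{m-1}\le Ce^{-4N}$. Since $e^{\eps|\xi_a|^2/2\tau}\le e^{N/2}$ for $|\xi_a|\le N$, this proves \eqref{e:step2}.

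\subsection{Step 3: A polynomial in the weight}

\begin{lemma}\label{l:poly}
There are polynomials $q_N(X)=\sum_{j=N+1}^{2N+1}a_{j,N}X^j$ with $\sum_j|a_{j,N}|\le8^N$ such that, for every $k\ge0$,
\[
\nor{q_N}{C^k([0,1])}\le C_kN^k,\qquad\nor{1-q_N}{C^k([3/4,1])}\le C_kN^{k+1}(3/4)^N .
\]
\end{lemma}

\begin{proof}
Take
\[
q_N(X)=\kappa_N\int_0^X\big(4s(1-s)\big)^Nds,
\]
with $\kappa_N$ chosen so that $q_N(1)=1$. Since $4s(1-s)\ge1-|1-2s|$ on $[0,1]$, we have $\kappa_N\le N+1$. Hence $|a_{N+1+i,N}|=\kappa_N4^N\binom Ni/(N+1+i)\le4^N\binom Ni$, and these numbers sum to at most $8^N$. The other bounds follow from the formula for $q_N'$, because $0\le4s(1-s)\le1$ on $[0,1]$ and $4s(1-s)\le3/4$ on $[3/4,1]$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:local}]
Let $X=e^{\psi-1/4}$, which takes values in $[0,1]$ on $\supp w$. Set
\[
v=q_N(X)\,w,\qquad h=(1-\Pi_N)v .
\]
Then $\Pi_{\theta\mu}h=0$ and $\nor{h}{m-1}\le CN^{m-1}$. Using \eqref{e:step2} with $\tau=N+1,\dots,2N+1$, we find
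\[
\nor{\Pi_Nv}{m-1}\le\sum_j|a_{j,N}|\,e^{-j/4}\,\|\Pi_N(e^{j\psi}w)\|_{m-1}\le C\,8^Ne^{-7N/2}\le Ce^{-N}.
\]
Since $X(0)=e^{-1/4}>3/4$, there is a fixed neighborhood $V$ of $0$ on which $3/4<X<1$ and $\chi_N=1$. On $V$ we have $u-h=(1-q_N(X))u+\Pi_Nv$, whence
\[
\nor{u-h}{H^{m-1}(V)}\le CN^m(3/4)^N+Ce^{-N}\le Ce^{-c\mu}.
\]
So $0$ is a gap point.
\end{proof}

\section{The semiglobal estimate}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\varphi\in C_0^\infty(\tilde\omega)$ equal to $1$ near $S_0$, and put
\[
\mathcal O_\mu(u)=\nor{\Pi_\mu(\varphi u)}{m-1}+\nor{Pu}{L^2(\Omega)}.
\]
Let $\F$ consist of all $(u,\mu)$ with $u\in C_0^\infty(\R^n)$, $\mu\ge1$, $\nor{u}{H^{m-1}(\Omega)}\le1$ and $\mathcal O_\mu(u)\le e^{-\mu}$. The choice $h=(1-\Pi_\mu)(\varphi u)$ shows that $S_0\subset\G$.

We claim that $K\subset\G$. Otherwise, by compactness, there is a least $\eps$ such that $S_\eps$ contains a point $x^0\notin\G$. This point is not in $S_0$, so $\eps>0$, $x^0_n>0$, and $x^0$ lies above $D$. A point $x$ close to $x^0$ with $\phi_\eps(x)>0$ satisfies $0<x_n<G(x',\eps)$. It thus belongs to some $S_{\eps'}$ with $\eps'<\eps$, hence to $\G$. Theorem~\ref{t:local} gives $x^0\in\G$, a contradiction.

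Choose an open set $U\supset K$ with $\overline U$ compact in $\G$. Let $u\in C_0^\infty(\R^n)$, $H=\nor{u}{H^{m-1}(\Omega)}$, and let $\mu$ be large. Either $H\le e^\mu\mathcal O_\mu(u)$, or $(u/H,\mu)\in\F$ and Corollary~\ref{c:small} applies. In both cases,
\[
\nor{u}{L^2(U)}\le e^\mu\mathcal O_\mu(u)+C\mu^{1-m}H,
\]
and, if $n_a=0$,
\[
\nor{u}{H^{m-1}(U)}\le e^\mu\mathcal O_\mu(u)+Ce^{-c\mu}H .
\]
It remains to note that
\[
\nor{\Pi_\mu(\varphi u)}{m-1}\le C\mu^{m-1}\sum_{|\beta|\le m-1}\nor{D_b^\beta u}{L^2(\tilde\omega)},
\]
and that $\nor{\Pi_\mu(\varphi u)}{m-1}\le C_s\mu^{m-1+|s|}\nor{\varphi u}{H^{-s}}$ when $n_a=n$. All three assertions follow, with $\kappa=2$.
\end{proof}

\section{The Dirichlet problem for waves}\label{s:boundary}

From now on $m=2$, $x_a=t$, $P=\partial_t^2-\Delta_g$ and $\Omega=(-T_1,T_1)\times\M$. We consider a bounded family $\F$ whose elements $u$ are smooth up to the boundary and satisfy $Pu=0$ and $u|_{\partial\M}=0$.

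Gap points are defined as before, with $h\in H^1(\R\times\M)$, and may now lie on the boundary. The projection $\Pi_\lambda$ acts only in $t$, so it commutes with cutoffs and changes of coordinates in $x$. Thus the notion can be read in charts of $\M$. Likewise $[\,\cdot\,]_N$ involves only derivatives in $t$. Lemma~\ref{l:low} and Corollary~\ref{c:small} therefore hold with the same proofs, the cutoffs being restricted to a half-space in boundary charts.

\subsection{The elliptic Carleman estimate}

Let $x^0\in\partial\M$. Take normal geodesic coordinates $(x',x_n)$ centered at $x^0$, where $x_n\ge0$ is the distance to $\partial\M$. Add a real variable $s$, and put
\[
y=(s,x',x_n),\qquad\mathcal A=\partial_s^2+\Delta_g,\qquad\psi_\pm(y)=e^{\lambda(\pm x_n-|y|^2)}-1 .
\]
For $\lambda$ large, these weights satisfy H\"ormander's sub-ellipticity condition for $\mathcal A$ near $0$, and $\pm\partial_{x_n}\psi_\pm>0$ there. We fix such a $\lambda$. The following is then a special case of \cite[Propositions 1 and 2]{LR}; see also~\cite{LRL}.

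\begin{theorem}[Lebeau--Robbiano]\label{t:LR}
Let $\psi=\psi_\pm$. There are $R_0,C,\tau_0>0$ such that, for $\tau\ge\tau_0$ and all smooth $w$ on $\{x_n\ge0\}$, supported in $\{|y|<R_0\}$ and vanishing on $\{x_n=0\}$,
\begin{equation}\label{e:LR}
\tau^3\|e^{\tau\psi}w\|_{L^2}^2+\tau\|e^{\tau\psi}\nabla w\|_{L^2}^2\le C\|e^{\tau\psi}\mathcal Aw\|_{L^2}^2+C\tau\|e^{\tau\psi}\partial_{x_n}w\|_{L^2(x_n=0)}^2 .
\end{equation}
For $\psi=\psi_+$, the boundary term can be omitted.
\end{theorem}

\subsection{Gap points on the boundary}

\begin{proposition}\label{p:boundary}
Let $I\subset(-T_1,T_1)$ be an open interval and $W\subset\M$ an open neighborhood of $x^0\in\partial\M$. Assume one of the following:
\begin{itemize}
\item[$(+)$] $I\times(W\setminus\partial\M)\subset\G$;
\item[$(-)$] $\nor{\partial_\nu u}{L^2(I\times(W\cap\partial\M))}\le e^{-\mu}$ for all $(u,\mu)\in\F$.
\end{itemize}
Then $I\times\{x^0\}\subset\G$.
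\end{proposition}

\begin{proof}
Let $t^0\in I$. Choose $r>0$ with $[t^0-2r,t^0+2r]\subset I$, and let $\zeta_N(t)$ be a cutoff sequence for $([t^0-2r,t^0+2r],I)$. Put $J=(t^0-r,t^0+r)$. Again $N=\lceil\theta\mu\rceil$, with $\theta\le1/7$ to be chosen, and $\mu$ is large.

\medskip\noindent\textbf{Step 1: Complex time.}
We use a classical kernel from sampling theory~\cite{HT}, the entire function
\[
k_N(z)=\frac{\sin2Nz}{\pi z}\Big(\frac{\sin z}z\Big)^N .
\]
Its Fourier transform is the convolution of $\mathbf 1_{[-2N,2N]}$ with $N$ copies of $\frac12\mathbf 1_{[-1,1]}$. So $0\le\widehat k_N\le1$, $\widehat k_N=1$ on $[-N,N]$, and $\widehat k_N=0$ outside $[-3N,3N]$. For $z=t+is$, the formula $\frac{\sin z}z=\frac12\int_{-1}^1e^{iz\xi}d\xi$ gives
\[
\Big|\frac{\sin z}z\Big|\le\Big|\frac{\sin t}t\Big|+e^{|s|}-1 .
\]
Moreover $|\sin2Nz|\le e^{2N|s|}$ and $\sup_{|t|\ge r}|\sin t/t|<1$. We can thus fix $R,\delta\in(0,1)$ such that
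\begin{equation}\label{e:kernel}
|k_N(t+is)|\le Ce^{-\delta N}\qquad\text{for }|t|\ge r,\ |s|\le R .
\end{equation}
We also require that $R<R_0$ and that the coordinate half-ball of radius $R$ in $\M$ be relatively compact in $W$. Define
\[
v(t,s,x)=\int k_N(t+is-t')\,\zeta_N(t')u(t',x)\,dt'=\widehat k_N(D_t)e^{-sD_t}(\zeta_Nu).
\]
This function is holomorphic in $t+is$ and vanishes for $x\in\partial\M$. For $|s|\le R$, the multiplier and its derivative in $s$ are bounded by $Ce^{4N}$. Hence, for every open $W'\subset\M$,
\begin{equation}\label{e:vbound}
\nor{v}{L^2(\R_t;H^1((-R,R)\times W'))}\le Ce^{4N}\nor{\Pi_{3N}(\zeta_Nu)}{L^2(\R;H^1(W'))}.
\end{equation}
In particular, the left-hand side is always at most $Ce^{4N}$. In the same way, in case $(-)$,
\begin{equation}\label{e:vtrace}
\nor{\partial_\nu v}{L^2(\R\times(-R,R)\times(W\cap\partial\M))}\le Ce^{4N-\mu}\le Ce^{-2N}.
\end{equation}
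Since $Pu=0$, we have $\mathcal Av=-\int k_N(t+is-t')\,([\partial_t^2,\zeta_N]u)(t',x)\,dt'$. For $t\in J$, only the points $t'\in I$ with $|t-t'|\ge r$ contribute. By \eqref{e:kernel},
\begin{equation}\label{e:vsource}
\nor{\mathcal Av}{L^2(J\times(-R,R)\times\M)}\le Ce^{-\delta N}.
\end{equation}

\medskip\noindent\textbf{Step 2: Applying the elliptic estimate.}
Let $B=\{|y|\le R,\ x_n\ge0\}$. Put $Z=B\cap\{x_n=0\}$ in case $(+)$ and $Z=B$ in case $(-)$. The corresponding weight $\psi_\pm$ vanishes at $0$ and is negative on $Z\setminus\{0\}$. Let $\psi$ be a positive multiple of it such that $\psi<-5$ on $Z\cap\{|y|=R\}$. Fix a smooth cutoff $\chi(y)$ equal to $1$ near $Z\cap\{\psi\ge-5\}$ and supported in $\{|y|<R,\ \psi<\delta/4\}$.

We apply \eqref{e:LR}, with weight $e^{N\psi}$, to $w=\chi v(t,\cdot)$ and integrate over $t\in J$. The terms on the right are bounded in $L^2$ as follows.
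\begin{itemize}
\item By \eqref{e:vsource}, $e^{N\psi}\chi\mathcal Av$ is $O(e^{-3\delta N/4})$.
\item By \eqref{e:vbound}, the part of $e^{N\psi}[\mathcal A,\chi]v$ in $\{\psi<-5\}$ is $O(e^{-N})$.
\item The remaining part is carried by the compact set $B\cap\supp\nabla\chi\cap\{\psi\ge-5\}$, which does not meet $Z$. In case $(-)$ this set is empty. In case $(+)$ it lies above an open set $W'\Subset W\setminus\partial\M$. Take $\chi_1\in C_0^\infty(W\setminus\partial\M)$ equal to $1$ on $W'$, and use Lemma~\ref{l:low} with $b=\zeta_N(t)\chi_1(x)$ and a large $A\ge6$. This fixes $\theta$, and shows that \eqref{e:vbound} is $O(e^{-2N})$. So this part is $O(e^{-N})$.
\item The boundary term occurs only in case $(-)$. It is $e^{N\psi}\chi\partial_{x_n}v$, which is $O(e^{-N})$ by \eqref{e:vtrace}.
\end{itemize}
Let $B_0$ be a fixed neighborhood of $0$ in $B$ on which $\chi=1$ and $\psi>-\delta/4$. We conclude that
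\[
\nor{v}{L^2(J;H^1(B_0))}\le Ce^{-\delta N/2}.
\]

\medskip\noindent\textbf{Step 3: Back to real time.}
By Cauchy's estimates in the variable $t+is$, the function $v|_{s=0}$ is $O(e^{-\delta N/2})$ in $H^1(V)$ for a fixed neighborhood $V\subset J\times\M$ of $(t^0,x^0)$. Set $h=(1-\widehat k_N(D_t))(\zeta_Nu)$. Then $h$ is bounded in $H^1$, $\Pi_Nh=0$, and $u-h=v|_{s=0}$ on $V$. Thus $(t^0,x^0)\in\G$.
\end{proof}

\section{Application to the wave equation}

\subsection{Propagation in the interior}

We keep the setting of Section~\ref{s:boundary}. In an interior chart, $p=-\xi_t^2+|\xi_x|_g^2$ is real and independent of $t$, so Definition~\ref{d:normal} is satisfied. Every noncharacteristic hypersurface $\{\phi=0\}$ is strongly pseudoconvex, because the condition in Definition~\ref{d:convex} is void. Indeed, if $\tau=0$ and $\xi_t=0$, then $p(\xi)>0$ for $\xi\neq0$. If $\tau>0$, then $\operatorname{Im}\{p_\phi,\phi\}=2\tau\,p(d\phi)\ne0$.

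\begin{lemma}\label{l:speed}
Let $x_0,x_1$ be joined by a path of length $\ell$ in $\Int\M$. If $(-T_0,T_0)\times\{x_0\}\subset\G$, then $(t_1,x_1)\in\G$ for $|t_1|<T_0-\ell$.
\end{lemma}

\begin{proof}
By subdividing the path, we may assume that $\ell<r$, where $\overline B(x_0,r)\subset\Int\M$ is a geodesic normal ball. Choose $\ell'$ with $\ell<\ell'<T_0-|t_1|$, and then $k\in(0,1)$ and $\eta>0$ with $\ell+k\eta<k\ell'$. Set
\[
f(t,x)=\dist(x,x_0)+k\sqrt{(t-t_1)^2+\eta^2}.
\]
Suppose that $(t_1,x_1)\notin\G$. Let $(t^*,x^*)$ minimize $f$ on the nonempty compact set
\[
\big([t_1-\ell',t_1+\ell']\times\overline B(x_0,r)\big)\setminus\G .
\]
Since $f(t^*,x^*)\le\ell+k\eta$, we have $|t^*-t_1|<\ell'$ and $\dist(x^*,x_0)\le\ell<r$. So this point is interior to the cylinder, and all nearby points where $f$ is smaller belong to $\G$. Also $x^*\ne x_0$, by the assumption on $x_0$. Hence $f$ is smooth near $(t^*,x^*)$, with $|\partial_tf|<1=|d_xf|_g$. Theorem~\ref{t:local}, applied with $\phi=f(t^*,x^*)-f$, gives $(t^*,x^*)\in\G$, a contradiction.
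\end{proof}

\subsection{Proof of Theorem~\ref{t:wave}}

The wave group is bounded on $H^1_0\times L^2$ and on $L^2\times H^{-1}$ over bounded time intervals. We may therefore translate time, and replace $(0,T)$ in $\Obs$ by $(-T_1,T_1)$, where $T_1=T/2>\mathcal L(\M,E)$. The observation is continuous on $H^1_0\times L^2$ (for $\partial_\nu u$, this is the classical trace regularity, see~\cite{Lions}). By density, we may assume that the data are finite sums of Dirichlet eigenfunctions.

Let $\F$ consist of the pairs $(u,\mu)$, with $u$ such a solution and $\mu\ge1$, for which
\[
\nor{(u_0,u_1)}{H^1\times L^2}\le1,\qquad\Obs(u)\le e^{-\mu}.
\]
This is a bounded family. We show in three steps that $\{0\}\times\M\subset\G$.

First, $(-T_1,T_1)\times E\subset\G$. If $E$ is open in $\partial\M$, this is case $(-)$ of Proposition~\ref{p:boundary}. If $E$ is open in $\M$, take $h=(1-\Pi_\mu)(\varphi u)$, where $\varphi\in C_0^\infty((-T_1,T_1)\times E)$ equals $1$ near the point considered, and note that $\nor{\Pi_\mu(\varphi u)}{H^1}\le C\mu e^{-\mu}$.

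Second, fix $\mathcal L(\M,E)<\ell<T_0<T_1$ and let $x_1\in\Int\M$. Some path of length less than $\ell$ joins a point of $E$ to $x_1$. Push it slightly into $\Int\M$, keeping $x_1$ fixed and the length below $\ell$. As $\G$ is open, the new starting point $x_0$ satisfies $[-T_0,T_0]\times\{x_0\}\subset\G$. Lemma~\ref{l:speed} then shows that $I\times\Int\M\subset\G$, where $I=(\ell-T_0,T_0-\ell)$.

Third, case $(+)$ of Proposition~\ref{p:boundary} gives $I\times\partial\M\subset\G$.

Now take $\eta>0$ with $[-\eta,\eta]\subset I$. By Corollary~\ref{c:small}, $\nor{u}{L^2((-\eta,\eta)\times\M)}\le C/\mu$ for large $\mu$. Expand $u$ in eigenfunctions and use the elementary bound
\[
\int_{-\eta}^\eta\Big|\alpha\cos\lambda t+\beta\,\frac{\sin\lambda t}\lambda\Big|^2dt\ge c\Big(|\alpha|^2+\frac{|\beta|^2}{1+\lambda^2}\Big),\qquad\lambda\ge0,
\]
in which the cross term vanishes by parity. We obtain $\nor{(u_0,u_1)}{L^2\times H^{-1}}\le C/\mu$ for $(u,\mu)\in\F$ with $\mu$ large. The alternative used in Section~\ref{s:global} then gives, for every solution and all large $\mu$,
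\[
\nor{(u_0,u_1)}{L^2\times H^{-1}}\le Ce^\mu\Obs(u)+\frac C\mu\nor{(u_0,u_1)}{H^1\times L^2}.
\]
Replacing $\mu$ by $C\mu$ completes the proof.\qed

\end{document}
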